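\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmi}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eW}{\widetilde W}
\newcommand{\fa}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\rv}{\rho^\vee}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Affine Deligne--Lusztig varieties and a trace]{Dimensions of affine Deligne--Lusztig varieties: \\ a short proof via a trace on the Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
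Let $G$ be a split reductive group, let $x$ be an element of its affine Weyl group, and let $b$ be a pure translation. Mili\'cevi\'c, Schwer, and Thomas determined the nonemptiness and dimension of the affine Deligne--Lusztig variety $X_x(b)$ for $x$ in the shrunken dominant Weyl chamber, under hypotheses on the relative position of $x$ and $b$. We give a short proof of their theorem, in which two of these hypotheses are not needed. We read a formula of G\"ortz, Haines, Kottwitz, and Reuman as a statement about a trace on the affine Hecke algebra, and then compute using the Bernstein relation. The case $b=1$ is proved along with the others, and is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split connected reductive group over $\mathbb F_q$, let $F=\overline{\mathbb F}_q((t))$ with Frobenius $\sigma$, and let $I\subset G(F)$ be an Iwahori subgroup defined over $\mathbb F_q$. To an element $x$ of the affine Weyl group $W$ and an element $b\in G(F)$ one attaches the affine Deligne--Lusztig variety
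\[
X_x(b)=\{gI\in G(F)/I \mid g^{-1}b\sigma(g)\in IxI\}.
\]
These varieties model the intersections of Newton and Kottwitz--Rapoport strata in Shimura varieties. They are often empty, and their dimensions are hard to predict. This paper concerns the case in which $b=t^\mu$ is a pure translation, and gives a new proof of the main theorem of Mili\'cevi\'c, Schwer, and Thomas~\cite{MST}, which is recalled as Theorem~\ref{MSTthm} below.

\subsection{History of the problem}

For $b=1$ and $x$ in a shrunken Weyl chamber, the answer was conjectured by Reuman. Emptiness was proved by G\"ortz, Haines, Kottwitz, and Reuman using $P$-alcoves~\cite{GHKR2}, nonemptiness by G\"ortz and He~\cite{GH}, and the dimension formula in all types by He~\cite{He14}. There the upper bound comes from the dimension formula in the affine Grassmannian. The lower bound comes from a chain of reductions which ends in a theorem on minimal length elements of conjugacy classes~\cite{HY}.

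The first two treatments of translations both build on the case $b=1$. In~\cite{MST}, the elements $x=t^\lambda w_0$ are handled by constructing folded galleries with the root operators of Gaussent and Littelmann~\cite{GL}, and the remaining elements by a comparison with $b=1$. He gave a comparison under different hypotheses in~\cite[Theorems 2.28 and 2.34]{He16}.

The shortest route known to us is He's later theorem~\cite[Theorem 6.1]{He21}, which allows arbitrary $b$ and contains both theorems stated below. He reduces to elements $ut^\gamma$ with $\gamma$ dominant. He then invokes the theorem of Mili\'cevi\'c and Viehmann on cordial elements~\cite{MV}, which rests on purity of the Newton stratification, together with the theory of $P$-alcoves~\cite{GHKR2,GHN} and the upper bound from~\cite{He14}. Finer information is available for elements with finite Coxeter part~\cite{HNY}, and under stronger regularity assumptions~\cite{Schremmer,Sadhukhan}.

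\subsection{Key ideas in this approach}

Like~\cite{MST}, we start from a formula of~\cite{GHKR1} which expresses $\dim X_x(t^\mu)$ as a maximum over folded galleries, taken over all orientations at infinity. Instead of searching for the best orientation, we add up the contributions of all of them. The sum is a trace on the affine Hecke algebra, namely the character of the universal unramified principal series. The upper bound on the dimension and the emptiness criterion can then be read off from the Bernstein relation.

Unlike a maximum, a trace is linear and can be applied to expressions with signs. This gives the key step in the lower bound. If $c$ is a Coxeter element and $\gamma-\mu$ lies in the coroot lattice, then $t^\gamma c$ and $t^\mu c$ are conjugate by a translation of the coweight lattice. We perform this one conjugation in the Hecke algebra, and find that every error term is killed by the emptiness criterion. This calculation, Lemma~\ref{Conjugation}, replaces root operators, minimal length elements, and cordial elements. We have not found it in the literature; it was suggested by Brion's formula for the lattice points of a polytope~\cite{Brion}.

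The other ingredients have precedents. Lemma~\ref{Words} and Proposition~\ref{Lower} are Hecke algebra versions of two reductions of G\"ortz and He~\cite[Theorem 3.1.5(2),(3)]{GH}, the second of which also drives~\cite{He21}. We prove both in full. The basis of Section~\ref{sec:AlcoveBasis} is that of Lusztig's periodic module~\cite{Lusztig80} and of the alcove walk model~\cite{Ram,Schwer}. Dimensions are expressed as degrees of other polynomials from the Hecke algebra in~\cite[Section 11]{GHKR2} and~\cite{He14}. Lemma~\ref{Monomials}(2) is the usual Mackey argument, and He and Nie~\cite{HN} have also derived emptiness from the Hecke algebra.

\subsection{Summary of main results}

Let $W_0$ be the finite Weyl group, $w_0$ its longest element, and $R^\vee$ the coroot lattice. Write $\rho$ and $\rv$ for the half-sums of the positive roots and coroots, both of which are denoted $\rho$ in~\cite{MST}. An element of $W_0$ has \emph{full support} if it lies in no proper standard parabolic subgroup.

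\begin{thmi}[{\cite[Theorem 1]{MST}}]\label{MSTthm}
Let $x=t^\lambda w$, $a=t^{2\rv}w$, and $b=t^\mu$, where $w\in W_0$, $\lambda,\mu\in R^\vee$, and $\mu$ is dominant. Assume that:
\begin{enumerate}
\item[(i)] the shrunken dominant Weyl chamber contains all alcoves with vertex $\lambda$;
\item[(ii)] $\lambda-2\rv-\mu$ is a nonnegative combination of simple coroots;
\item[(iii)] the convex hull of the base alcove and the alcove $x$ contains the alcove $b$; and
\item[(iv)] the shrunken dominant Weyl chamber contains the alcove $t^{-\mu}x$.
\end{enumerate}
Then
\[
X_a(1)\neq\emptyset\iff X_x(1)\neq\emptyset\implies X_x(b)\neq\emptyset,
\]
and all three varieties are nonempty if $w=w_0$. Whenever all three are nonempty,
\begin{align*}
\dim X_x(1)&=\dim X_a(1)+\tfrac12\ell(t^{\lambda-2\rv})=\tfrac12\ell(t^\lambda),\\
\dim X_x(b)&=\dim X_x(1)-\pair{\rho}{\mu}=\pair{\rho}{\lambda-\mu}.
\end{align*}
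\end{thmi}

We prove this in the following stronger form, which omits (iii) and (iv) and decides nonemptiness.

\begin{thmi}\label{Main}
Let $w\in W_0$ and $\lambda,\mu\in R^\vee$. Suppose that $\lambda-2\rv$ and $\mu$ are dominant and that $\mu\leq\lambda-2\rv$. Then $X_{t^\lambda w}(t^\mu)\neq\emptyset$ if and only if $w$ has full support, and in this case
\[
\dim X_{t^\lambda w}(t^\mu)=\pair{\rho}{\lambda-\mu}.
\]
\end{thmi}

\subsection{Outline of proof and organization of the paper}

Section~\ref{sec:Prelim} recalls the Hecke algebra. In Section~\ref{sec:Trace} we define the trace, relate its degree to dimension, and prove the upper bound and the vanishing criterion. Section~\ref{sec:Lower} contains the lower bound. We assemble the proofs of Theorems~\ref{MSTthm} and~\ref{Main} in Section~\ref{sec:Proofs}. As applications, we also recover there the forward-shifting and conjugation theorems of~\cite{MST}.

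Beyond standard facts about root systems and buildings, we quote three results: the Bernstein presentation, the formula of~\cite{GHKR1}, and the description of intersections of orbits by folded galleries. The last two hold for every $x$ and are also the starting point of~\cite{MST}. No earlier nonemptiness criterion or closed dimension formula is used, in either the affine flag variety or the affine Grassmannian. Unlike~\cite{He21}, the method treats only translations $b$.

\section{Preliminaries on Weyl groups and Hecke algebras}\label{sec:Prelim}

Section~\ref{sec:Weyl} fixes notation. Sections~\ref{sec:Hecke} and~\ref{sec:AlcoveBasis} describe the three bases of the Hecke algebra in which we will compute.

\subsection{Root systems and alcoves}\label{sec:Weyl}

Fix a split maximal torus of $G$ and a Borel subgroup containing it, with unipotent radical $U$. We take $I$ to be the preimage in $G(\overline{\mathbb F}_q[[t]])$ of the opposite Borel subgroup. Let $\alpha_1,\dots,\alpha_n$ be the simple roots and $s_1,\dots,s_n$ the simple reflections of $W_0$. Put $V=R^\vee\otimes\mathbb R$, and let $P^\vee\subset V$ be the coweight lattice.

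The \emph{coordinates} $\nu_i$ of $\nu\in V$ are defined by $\nu=\sum_i\nu_i\alpha_i^\vee$. We write $\nu\leq\nu'$ if the coordinates of $\nu'-\nu$ lie in $\N=\{0,1,2,\dots\}$. Every $\nu\in P^\vee$ satisfies $\nu\leq\nu^+$, where $\nu^+$ is the dominant element of $W_0\nu$.

The groups $W=R^\vee\rtimes W_0$ and $\eW=P^\vee\rtimes W_0$ act on $V$, with $t^\nu$ translating by $\nu$. The \emph{walls} are the hyperplanes $\pair{\alpha}{\cdot}=m$ with $\alpha$ a positive root and $m\in\Z$. The \emph{positive side} of such a wall is $\pair{\alpha}{\cdot}>m$. The base alcove $\fa$ is given by $0<\pair{\alpha}{\cdot}<1$ for all $\alpha>0$, and the shrunken dominant Weyl chamber by $\pair{\alpha_i}{\cdot}\geq1$ for all $i$. The length $\ell(y)$ of $y\in\eW$ is the number of walls separating $\fa$ from $y\fa$. For dominant $\gamma\in P^\vee$ and $u\in W_0$ we have
\begin{equation}\label{E:length}
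\ell(ut^\gamma)=\pair{2\rho}{\gamma}+\ell(u),
\qquad\text{and}\qquad
\ell(t^\gamma u)=\pair{2\rho}{\gamma}-\ell(u)\quad\text{if $\gamma$ is regular}.
\end{equation}

\subsection{The Bernstein presentation}\label{sec:Hecke}

Let $\xi$ be an indeterminate, standing for $q^{1/2}-q^{-1/2}$. The Hecke algebra $H$ has $\Z[\xi]$-basis $\{T_y\}_{y\in\eW}$, with $T_yT_{y'}=T_{yy'}$ when lengths add, and $T_s^{-1}=T_s-\xi$ for each simple affine reflection $s$. Thus $T_yT_s=T_{ys}+\xi T_y$ if $\ell(ys)<\ell(y)$. Write $h\succeq h'$ if $h-h'\in\sum_y\N[\xi]T_y$. Induction on $\ell(y')$ gives
\begin{equation}\label{E:product}
T_yT_{y'}\succeq T_{yy'}.
\end{equation}
In particular, $\succeq$ is preserved by multiplication by elements $h\succeq0$. We abbreviate $T_i=T_{s_i}$. A \emph{word} is a sequence $\bs=(i_1,\dots,i_m)$ of letters from $\{1,\dots,n\}$, not necessarily reduced, and we put $|\bs|=m$ and $T_\bs=T_{i_1}\cdots T_{i_m}$.

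The \emph{Bernstein presentation}~\cite[Section 3]{Lusztig89} is the following statement. There are elements $\theta_\nu\in H$ for $\nu\in P^\vee$ such that $\theta_\nu\theta_{\nu'}=\theta_{\nu+\nu'}$, and $\theta_\nu=T_{t^\nu}$ if $\nu$ is dominant. The products $\theta_\nu T_u$ with $u\in W_0$ form a basis of $H$, and
\begin{equation}\label{E:Bernstein}
\theta_\nu T_i-T_i\theta_{s_i\nu}=\xi\,\frac{\theta_\nu-\theta_{s_i\nu}}{1-\theta_{-\alpha_i^\vee}}.
\end{equation}

Let $A$ be the commutative subalgebra spanned by the $\theta_\nu$. By~\eqref{E:Bernstein}, the elements $\theta_\nu$ and $T_i$ commute if $\pair{\alpha_i}{\nu}=0$. Summing the geometric series, and respectively inducting on $\ell(u)$, we also obtain
\begin{align}
\theta_\nu T_i^{-1}&=T_i\,\theta_{\nu-m\alpha_i^\vee}+\xi\sum_{0<e<m}\theta_{\nu-e\alpha_i^\vee}
&&\text{if }m=\pair{\alpha_i}{\nu}\geq1,\label{E:pass}\\
T_u\theta_\nu&\in\theta_{u\nu}T_u+\sum_{u'<u}A\,T_{u'}&&\text{for }u\in W_0.\label{E:triangular}
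\end{align}

\subsection{The alcove basis}\label{sec:AlcoveBasis}

For $y=t^\nu u\in\eW$ put $E_y=\theta_\nu T_{u^{-1}}^{-1}$. Then $\theta_\eta E_y=E_{t^\eta y}$, and by unitriangularity $\{E_u\}_{u\in W_0}$ is a basis of $H$ as a left $A$-module. By~\eqref{E:length},
\begin{equation}\label{E:dominant}
T_{t^\nu u}=\theta_\nu T_{u^{-1}}^{-1}=E_{t^\nu u}\qquad\text{if $\nu$ is dominant and regular}.
\end{equation}
For a simple affine reflection $s$, call the crossing from $y$ to $ys$ \emph{positive} if $ys\fa$ is on the positive side of the wall between $y\fa$ and $ys\fa$, and \emph{negative} otherwise. We claim that $E_yT_\pi=E_{y\pi}$ if $\ell(\pi)=0$, and that
\begin{equation}\label{E:rule}
E_yT_s=\begin{cases}E_{ys}&\text{if the crossing from $y$ to $ys$ is positive},\\ E_{ys}+\xi E_y&\text{if it is negative}.\end{cases}
\end{equation}
Indeed, after multiplying on the left by some $\theta_\eta$, we may assume that $y\fa$ is deep inside the dominant chamber. There~\eqref{E:dominant} applies, and a crossing is positive exactly when it increases length. So the claim becomes the multiplication rule for the $T_y$.

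\section{Affine Deligne--Lusztig varieties and a trace}\label{sec:Trace}

We define the trace in Section~\ref{sec:Def} and connect it to the varieties $X_x(t^\nu)$ in Section~\ref{sec:Dim}. Section~\ref{sec:Upper} proves the two estimates which will give the upper bound and emptiness.

\subsection{The trace and its degree}\label{sec:Def}

\begin{definition}
For $h\in H$, let $\tau(h)\in A$ be the trace of right multiplication by $h$ on the free left $A$-module $H$. Write $\tau(h)=\sum_\nu\tau_\nu(h)\theta_\nu$ with $\tau_\nu(h)\in\Z[\xi]$, and put $d_\nu(h)=\deg\tau_\nu(h)$. By convention, $\deg0=\dim\emptyset=-\infty$.
\end{definition}

Each $\tau_\nu$ is $\Z[\xi]$-linear and \emph{cyclic}, meaning that $\tau_\nu(hh')=\tau_\nu(h'h)$. In the alcove basis,
\begin{equation}\label{E:diagonal}
\tau_\nu(h)=\sum_{u\in W_0}\bigl(\text{coefficient of $E_{t^\nu u}$ in $E_uh$}\bigr).
\end{equation}
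By~\eqref{E:rule}, every summand lies in $\N[\xi]$ when $h\succeq0$. Hence
\begin{equation}\label{E:monotone}
h\succeq h'\succeq0\implies d_\nu(h)\geq d_\nu(h').
\end{equation}
Since $E_1T_i=E_{s_i}+\xi E_1$, the summand with $u=1$ also shows that
\begin{equation}\label{E:base}
d_\mu(\theta_\mu T_\bs)\geq|\bs|\qquad\text{for every dominant $\mu$ and every word $\bs$}.
\end{equation}

\subsection{Connection to dimensions}\label{sec:Dim}

We use the following formula. Compared with its source, each intersection has been translated on the left by $u$.

\begin{thm}[{\cite[Theorem 6.3.1]{GHKR1}}]\label{GHKR}
For all $x\in W$ and $\nu\in R^\vee$,
\[
\dim X_x(t^\nu)=\max_{u\in W_0}\dim\bigl((U(F)t^\nu uI\cap uIxI)/I\bigr)-\pair{\rho}{\nu+\nu^+}.
\]
\end{thm}

Fix a reduced expression $x=r_1\cdots r_l$ in the simple affine reflections. A \emph{positively folded gallery} from $u$ to $y$ is a sequence $u=y_0,y_1,\dots,y_l=y$ in which each step is a crossing $y_j=y_{j-1}r_j$ or a \emph{fold} $y_j=y_{j-1}$, with folds allowed only where the crossing would be negative. These galleries index a decomposition of $(U(F)yI\cap uIxI)/I$ into locally closed pieces. A gallery with $p$ positive crossings and $f$ folds gives a nonempty piece of dimension $p+f$. See~\cite[Section 6]{GHKR1} or~\cite[Theorem 7.1]{PRS}. The reason is that, among the alcoves of the building on a given panel, the retraction along $U(F)$-orbits sends one to the negative side and the remaining affine line of alcoves to the positive side.

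\begin{prop}\label{DimDeg}
For all $x\in W$ and $\nu\in R^\vee$,
\[
\dim X_x(t^\nu)=\tfrac12\bigl(\ell(x)+d_\nu(T_x)\bigr)-\pair{\rho}{\nu^+}.
\]
In particular, $X_x(t^\nu)=\emptyset$ if and only if $\tau_\nu(T_x)=0$.
\end{prop}

\begin{proof}
By~\eqref{E:rule} and~\eqref{E:diagonal}, $\tau_\nu(T_x)$ is the sum of $\xi^f$ over all $u\in W_0$ and all positively folded galleries from $u$ to $t^\nu u$. If such a gallery has $p'$ negative crossings, then $p+p'+f=\ell(x)$ and $p-p'=\sum_{\alpha>0}\pair{\alpha}{\nu}$. Thus $p+f=\frac12(\ell(x)+f)+\pair{\rho}{\nu}$. Now apply Theorem~\ref{GHKR}.
\end{proof}

\subsection{An upper bound and a vanishing criterion}\label{sec:Upper}

A \emph{monomial} is a product, in any order, of elements $\theta_\nu$ and $T_j^{\pm1}$ with $1\leq j\leq n$. Its \emph{weight} is the sum of the coweights $\nu$ which occur, and its \emph{size} is the number of factors $T_j^{\pm1}$.

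\begin{lemma}\label{Monomials}
Let $h$ be a monomial of weight $\kappa$ and size $m$, and let $\mu$ be dominant.
\begin{enumerate}
\item We have $d_\mu(h)\leq m$.
\item If for some $i$ we have $\kappa_i>\mu_i$ and no factor of $h$ is $T_i^{\pm1}$, then $\tau_\mu(h)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute the trace in the $A$-basis $\{T_u\}_{u\in W_0}$.

(1) Filter $H$ by giving $\xi^e\theta_\nu T_u$ the degree $e+\ell(u)$. Left multiplication by $\theta_\eta$ preserves degree. By~\eqref{E:Bernstein} and the quadratic relation, left multiplication by $T_j^{\pm1}$ raises degree by at most one. So $T_uh$ has degree at most $\ell(u)+m$, and its coefficient of $T_u$ has degree at most $m$ in $\xi$.

(2) Let $W'=\langle s_j\mid j\neq i\rangle$. Write a basis element as $T_uT_v$, where $v\in W'$ and $u$ is the shortest element of $uW'$. By~\eqref{E:Bernstein}, $T_vh$ is a $\Z[\xi]$-combination of elements $\theta_\nu T_{v'}$ with $v'\in W'$ and $\nu_i=\kappa_i$. By~\eqref{E:triangular},
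\[
T_u\theta_\nu T_{v'}\in\theta_{u\nu}T_{uv'}+\sum_{u'<u}A\,T_{u'}T_{v'}.
\]
Each $T_{u'}T_{v'}$ is supported on the coset $u'W'$, which differs from $uW'$. Hence the coefficient of $T_{uv}$ in $T_{uv}h$ involves only elements $\theta_{u\nu}$ with $\nu_i=\kappa_i$. None of these is $\theta_\mu$, since $u\nu=\mu$ implies $\nu\leq\mu$.
\end{proof}

\section{Lower bounds on the degree}\label{sec:Lower}

Throughout this section $\mu\in R^\vee$ is dominant. The main result is Proposition~\ref{Lower}. We treat Coxeter elements in Section~\ref{sec:Coxeter}, arbitrary words in Section~\ref{sec:Words}, and the elements $t^\lambda w$ in Section~\ref{sec:Shrunken}.

\subsection{Conjugating by a translation}\label{sec:Coxeter}

\begin{lemma}\label{Conjugation}
Let $\gamma=\mu+m_1\alpha_{j_1}^\vee+\dots+m_k\alpha_{j_k}^\vee$, where the $j_p$ are distinct and the $m_p$ are positive integers. If the word $\br$ contains none of the letters $j_p$, then
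\[
\tau_\mu\bigl(\theta_\gamma T_{j_1}^{-1}\cdots T_{j_k}^{-1}T_\br\bigr)=\tau_\mu\bigl(\theta_\mu T_{j_1}\cdots T_{j_k}T_\br\bigr).
\]
\end{lemma}

\begin{proof}
Renumber the simple roots so that $j_p=p$. For $\eta\in P^\vee$ put $\eta^{(p)}=\eta-\sum_{j\leq p}m_j\alpha_j^\vee$. Choose $\eta$ so that
\[
\pair{\alpha_p}{\eta^{(p-1)}}=m_p\quad(1\leq p\leq k),\qquad\pair{\alpha_j}{\eta^{(k)}}=0\quad(j>k).
\]
This is possible because these conditions just prescribe an integer value for each $\pair{\alpha_j}{\eta}$. For $0\leq p\leq k$ let
\[
h_p=\theta_{\gamma-\eta}\;T_1\cdots T_p\;\theta_{\eta^{(p)}}\;T_{p+1}^{-1}\cdots T_k^{-1}\;T_\br.
\]
The left side of the desired identity is $\tau_\mu(h_0)$.

Apply~\eqref{E:pass} to the factor $\theta_{\eta^{(p-1)}}T_p^{-1}$ of $h_{p-1}$. This expresses $h_{p-1}-h_p$ as $\xi$ times a sum of monomials indexed by $0<e<m_p$. These have no factor $T_p^{\pm1}$, and their weights have $p$th coordinate $\mu_p+m_p-e>\mu_p$. So $\tau_\mu(h_{p-1})=\tau_\mu(h_p)$ by Lemma~\ref{Monomials}(2).

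Finally, $\theta_{\eta^{(k)}}$ commutes with $T_\br$, and $\eta^{(k)}+\gamma-\eta=\mu$. By cyclicity, $\tau_\mu(h_k)$ is the right side of the desired identity.
\end{proof}

\subsection{Arbitrary words}\label{sec:Words}

We next discard surplus letters from a word, gaining a factor of $\xi$ for each, until Lemma~\ref{Conjugation} applies. The induction is adapted from~\cite{GH}.

\begin{lemma}\label{Words}
If $\gamma\geq\mu$ is dominant and the word $\bs$ contains every letter $1,\dots,n$, then $d_\mu(\theta_\gamma T_\bs)\geq|\bs|$.
\end{lemma}

\begin{proof}
Let $K=\{i\mid\gamma_i>\mu_i\}$. Consider pairs $(v,\br)$ in which $\br$ is a word and $v=s_{j_1}\cdots s_{j_k}$, where the $j_p$ are distinct and form a subset $J\subseteq K$. Call such a pair \emph{admissible} if:
\begin{enumerate}
\item[(a)] $T_{t^\gamma v}=\theta_\gamma T_{j_1}^{-1}\cdots T_{j_k}^{-1}$;
\item[(b)] $v^{-1}\gamma=\gamma-\sum_{j\in J}c_j\alpha_j^\vee$ with all $c_j>0$; and
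\item[(c)] $\br$ contains every letter of $K\setminus J$ and no letter of $J$.
\end{enumerate}
Since $(1,\bs)$ is admissible, it suffices to prove that $d_\mu(T_{t^\gamma v}T_\br)\geq k+|\br|$ for all admissible pairs. We use induction on $|\br|$. If $J=K$, which is forced when $\br$ is empty, the claim follows from (a), Lemma~\ref{Conjugation}, and~\eqref{E:base}.

Suppose that $J\neq K$. For $i\notin J$ put
\[
c_i=\pair{\alpha_i}{v^{-1}\gamma}=\pair{\alpha_i}{\gamma}+\sum_{j\in J}c_j\bigl(-\pair{\alpha_i}{\alpha_j^\vee}\bigr).
\]
All terms on the right are nonnegative. If $c_i=0$ then they all vanish, so $T_i$ commutes with $T_{t^\gamma v}$ by (a). This cannot happen for every $i\in K\setminus J$. Indeed, let $\delta=\sum_{i\in K\setminus J}(\gamma_i-\mu_i)\alpha_i^\vee$. By positive definiteness, $\pair{\alpha_i}{\delta}>0$ for some $i\in K\setminus J$, whereas $c_i=0$ would give $\pair{\alpha_i}{\delta}=-\pair{\alpha_i}{\mu}\leq0$.

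By cyclicity, an initial letter $i$ of $\br$ with $c_i=0$ can be moved to the end without changing the trace. We may therefore assume that $\br=(i,\br')$ with $c_i>0$. The root $v\alpha_i$ is positive because $i\notin J$. The wall between $t^\gamma v\fa$ and $t^\gamma vs_i\fa$ is $\pair{v\alpha_i}{\cdot}=c_i$, and it has $t^\gamma v\fa$ on its positive side and $\fa$ on its negative side. Hence $\ell(t^\gamma vs_i)<\ell(t^\gamma v)$, so that $T_{t^\gamma vs_i}=T_{t^\gamma v}T_i^{-1}$ and
\[
T_{t^\gamma v}T_\br=T_{t^\gamma vs_i}T_{\br'}+\xi\,T_{t^\gamma v}T_{\br'}.
\]
If $i\in K$ and $i$ does not occur in $\br'$, then $(vs_i,\br')$ is admissible, as $s_iv^{-1}\gamma=v^{-1}\gamma-c_i\alpha_i^\vee$. Otherwise $(v,\br')$ is admissible. By induction, one of the two summands has $d_\mu\geq k+1+|\br'|$. Both summands are $\succeq0$, so~\eqref{E:monotone} completes the proof.
\end{proof}

\subsection{The shrunken dominant Weyl chamber}\label{sec:Shrunken}

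One cyclic shift, again modeled on~\cite{GH}, now reaches the elements in Theorem~\ref{Main}.

\begin{prop}\label{Lower}
If $\lambda-2\rv\geq\mu$ is dominant and $w$ has full support, then $d_\mu(T_{t^\lambda w})\geq\ell(w)$.
\end{prop}

\begin{proof}
Let $\beta=\lambda-\rv+w^{-1}\rv$, choose $z\in W_0$ such that $\gamma=z\beta$ is dominant, and put $v=wz^{-1}$. Since $w^{-1}\rv\geq-\rv$, we have $\gamma\geq\beta\geq\lambda-2\rv\geq\mu$. Let $y=t^{\lambda-\rv}z^{-1}$ and $y'=t^{\rv}w$, so that $y'y=vt^\gamma$. The coweights $\lambda$, $\lambda-\rv$, and $\rv$ are dominant and regular, so~\eqref{E:dominant} gives
\[
T_{t^\lambda w}=\bigl(\theta_{\lambda-\rv}T_z^{-1}\bigr)\,T_z\,\bigl(\theta_{\rv}T_{w^{-1}}^{-1}\bigr)=T_yT_zT_{y'}.
\]
By~\eqref{E:product} and~\eqref{E:length}, $T_{y'}T_y\succeq T_{vt^\gamma}=T_v\theta_\gamma$. As $w=vz$ has full support, reduced words for $z$ and $v$ together contain every letter. Cyclicity,~\eqref{E:monotone}, and Lemma~\ref{Words} now yield
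\[
d_\mu(T_{t^\lambda w})=d_\mu(T_zT_{y'}T_y)\geq d_\mu(\theta_\gamma T_zT_v)\geq\ell(z)+\ell(v)\geq\ell(w).\qedhere
\]
\end{proof}

\section{The varieties $X_x(1)$ and $X_x(t^\mu)$}\label{sec:Proofs}

We prove the theorems of the introduction in Section~\ref{sec:MainProofs}. Section~\ref{sec:Applications}, which is not needed for those proofs, gives two further applications of the trace.

\subsection{Nonemptiness and dimension}\label{sec:MainProofs}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $x=t^\lambda w$. By~\eqref{E:dominant}, a reduced word for $w$ expresses $T_x=\theta_\lambda T_{w^{-1}}^{-1}$ as a monomial of weight $\lambda$ and size $\ell(w)$. All coordinates of $2\rv$ are positive, so $\lambda_i>\mu_i$ for every $i$.

If $w$ does not have full support, then $\tau_\mu(T_x)=0$ by Lemma~\ref{Monomials}(2), and $X_x(t^\mu)$ is empty by Proposition~\ref{DimDeg}. If $w$ has full support, then $d_\mu(T_x)=\ell(w)$ by Lemma~\ref{Monomials}(1) and Proposition~\ref{Lower}. By Proposition~\ref{DimDeg} and~\eqref{E:length}, the variety $X_x(t^\mu)$ is then nonempty of dimension
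\[
\tfrac12\bigl(\ell(x)+\ell(w)\bigr)-\pair{\rho}{\mu}=\pair{\rho}{\lambda-\mu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MSTthm}]
Hypothesis (i) says that $\pair{\alpha_i}{\lambda}\geq2$ for all $i$, that is, $\lambda-2\rv$ is dominant. Hypothesis (ii) says that $\mu\leq\lambda-2\rv$. Every dominant element of $R^\vee$ is $\geq0$, so Theorem~\ref{Main} applies to each of the pairs $(2\rv,0)$, $(\lambda,0)$, and $(\lambda,\mu)$. Thus each of $X_a(1)$, $X_x(1)$, and $X_x(b)$ is nonempty exactly when $w$ has full support, as $w_0$ does. Their dimensions are then $\pair{\rho}{2\rv}$, $\pair{\rho}{\lambda}$, and $\pair{\rho}{\lambda-\mu}$, respectively. The stated identities follow, since $\frac12\ell(t^\gamma)=\pair{\rho}{\gamma}$ for dominant~$\gamma$.
\end{proof}

\subsection{Applications to shifting and conjugation}\label{sec:Applications}

The next result contains Theorems~2 and~4 of~\cite{MST}. Part (1) also removes the correction term which appears there for nondominant translations. Since $\dim\emptyset=-\infty$, each inequality includes a nonemptiness statement.

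\begin{corollary}
Let $x=t^\lambda w\in W$ and $\nu\in R^\vee$.
\begin{enumerate}
\item If $\ell(t^\nu x)=\ell(t^\nu)+\ell(x)$, then $\dim X_{t^\nu x}(t^\nu)\geq\dim X_x(1)$.
\item If $\lambda$ is dominant and regular, then for all $u\in W_0$,
\[
\dim X_{u^{-1}xu}(t^\nu)\geq\dim X_x(t^\nu)+\tfrac12\bigl(\ell(u^{-1}xu)-\ell(x)\bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Choose $u\in W_0$ such that the coefficient of $E_u$ in $E_uT_x$ has degree $d_0(T_x)$. By~\eqref{E:rule}, the expansion of $E_uT_{t^\nu}$ contains the term $E_{ut^\nu}=\theta_{u\nu}E_u$. All coefficients involved lie in $\N[\xi]$, so~\eqref{E:diagonal} gives $d_{u\nu}(T_{t^\nu}T_x)\geq d_0(T_x)$. As $\ell(t^\nu)=\pair{2\rho}{\nu^+}$, Proposition~\ref{DimDeg} shows that $\dim X_{t^\nu x}(t^{u\nu})\geq\dim X_x(1)$. Finally, left multiplication by $u$ identifies $X_{t^\nu x}(t^\nu)$ with $X_{t^\nu x}(t^{u\nu})$.

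(2) The alcove $xu\fa$ lies in the dominant chamber, so $T_{u^{-1}xu}=T_{u^{-1}}T_{xu}$. By cyclicity,~\eqref{E:product}, and~\eqref{E:monotone}, we get $d_\nu(T_{u^{-1}xu})=d_\nu(T_{xu}T_{u^{-1}})\geq d_\nu(T_x)$. Now apply Proposition~\ref{DimDeg}.
\end{proof}

\end{document}
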